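\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage[margin=1.2in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\USC}{USC}
\DeclareMathOperator{\LSC}{LSC}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Viscous Hamilton-Jacobi equations with state constraints]{Comparison and uniqueness for degenerate viscous Hamilton-Jacobi equations with state constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove comparison and uniqueness for viscous Hamilton-Jacobi equations with state constraints in Lipschitz domains. The diffusion may be anisotropic and degenerate, and the Hamiltonian may be nonconvex, with any superlinear power growth. For convex Hamiltonians we find the sharp regularity threshold: with a $C^{0,\alpha}$ boundary and $C^{0,\theta}$ coefficients, uniqueness holds if $\alpha\theta>\frac12$ and can fail if $\alpha\theta\leq\frac12$.
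\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and summary of results}
The subject of this paper is the state constraints problem
\begin{equation}\label{e.sc}
\left\{\begin{aligned}
&\delta u-\tr\left(A(x)D^2u\right)+H(Du,x)\leq f && \mbox{in } U,\\
&\delta u-\tr\left(A(x)D^2u\right)+H(Du,x)\geq f && \mbox{on } \overline U,
\end{aligned}\right.
\end{equation}
together with its time-dependent version. Here $\delta>0$, the set $U\subseteq\Rd$ is open, the matrix $A=\frac12\sigma\sigma^t$ may degenerate anywhere, and $H(p,x)$ grows like $|p|^m$ for some $m>1$. For convex $H$, such as $H(p,x)=b(x)|p|^m$, this is the dynamic programming equation for a diffusion which must be kept in the domain by the choice of its drift.

Lasry and Lions~\cite{LL} solved the model problem, in which the diffusion is the Laplacian, $H=|p|^m$ and $U$ is smooth. When $m\leq2$ the solution blows up at the boundary, and uniqueness is deduced from the exact rate of blow-up. When $m>2$ subsolutions are H\"older continuous up to a smooth boundary, even for degenerate $A$, as shown by Capuzzo Dolcetta, Leoni and Porretta~\cite{CLP}. Comparison can then be approached through the work of Barles and Da Lio~\cite{BD} on the generalized Dirichlet problem; see~\cite{T,DNT}. Bellman equations with bounded controls are treated in~\cite{K,BR,IL} under conditions on the dynamics at the boundary, and blow-up solutions for eigenvalues of the Hessian are studied in~\cite{BGI}. For general $A$ and $m\leq2$, a solution may be infinite on one part of $\partial U$ and finite on another, so that neither a blow-up rate nor continuity up to the boundary is available.

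Armstrong and Tran~\cite{AT} considered general $A$ and convex $H$. They proved a comparison principle for sub- and supersolutions which are ordered on $\partial U$~\cite[Theorem~2.1]{AT}, and showed that the \emph{maximal} subsolution of~\eqref{e.sc} is a locally Lipschitz solution~\cite[Theorem~4.2]{AT}. They left open whether it is the only solution bounded below, even in smooth bounded domains. In the later work of Ishii, Mitake and Tran~\cite{IMT} on the vanishing discount limit, comparison for the state constraints problem is one of the hypotheses of the general theory.

Our main result is a comparison principle which contains~\cite[Theorem~2.1]{AT} and allows state constraints on all or part of the boundary. It is proved in Section~\ref{s.comp}, along with versions for unbounded solutions in unbounded domains and for time-dependent equations. Suppose that $\partial U$ is of class $C^{0,\alpha}$, that $\sigma$ and $H$ are $\theta$-H\"older in $x$, and that $f$ is continuous on $\overline U$. We need one of the following conditions:
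\begin{align}
&\alpha\theta>\frac12\quad\mbox{and}\quad p\mapsto H(p,x)\ \mbox{is convex for each } x; \tag{I}\label{I}\\
&\alpha\theta>\frac{m}{2m-1}. \tag{II}\label{II}
\end{align}
Nothing is assumed about how $A$ degenerates, or about how the sub- and supersolution behave near the constrained part of the boundary.

In Section~\ref{s.wp} we deduce that~\eqref{e.sc} has exactly one solution in a bounded domain. Since~\eqref{II} holds for every $m>1$ when $\alpha=\theta=1$, \emph{the question of~\cite{AT} has a positive answer in all bounded Lipschitz domains, and convexity is not needed}. In this case we also show that the solution changes by $O(\rho)$ in the interior when a boundary layer of width $\rho$ is removed. Estimates of this kind for first-order equations appear in~\cite{KTT}.

In Section~\ref{s.ex} we show that the exponent in~\eqref{I} is sharp. For every $m>1$, $d\geq2$ and $\alpha\theta\leq\frac12$, there is an example with $H=|p|^m$ and $f=0$ which has two solutions. Thus, for the coefficients considered in~\cite{AT}, uniqueness holds in all bounded $C^{0,\alpha}$ domains if and only if $\alpha>\frac12$. For nonconvex $H$, we do not settle the range $\frac12<\alpha\theta\leq\frac m{2m-1}$.

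The proof uses several known devices. Pushing one of the doubled variables into the domain is Soner's idea~\cite{S} (see also~\cite{CL}), and Marcus and V\'eron~\cite{MV} used translations to compare large solutions of semilinear equations in rough domains. Barriers which blow up on a sphere are used in~\cite{LL,AT}. For convex $H$, multiplying the subsolution by a constant $s<1$ produces a good term of order $|p|^m$; we take this from~\cite[Section~2]{AT}, where it is traced to Barles and Perthame and to Da Lio and Ley. Ciomaga, L\^e, Ley and Topp~\cite{CLLT} used that term, in the whole space, to handle nonlocal diffusions with $\frac12$-H\"older dependence on $x$. For nonconvex $H$ we multiply the differential inequality by a constant larger than one, as in the weak Bernstein method~\cite{Ba,CLP,AT}. Other comparison results for nonconvex $H$ in the whole space are in~\cite{KL,D}.

The new point is to use a blow-up barrier, on a ball of radius $\rho\approx\ep^{1/\alpha}$ around an inward shift of size $\ep$, as the \emph{penalization} in the doubling of variables. The subsolution is then never evaluated within distance $\rho$ of the boundary. The Hessian of this penalization is very large, but it enters the estimate multiplied by $\ep^{2\theta}$, and the good term absorbs it. In the convex case the remaining error is a power of $\ep^{2\theta}/\rho$, which explains~\eqref{I}.

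\subsection{Hypotheses on the coefficients and the domain}
Throughout, $m>1$, $m':=m/(m-1)$, $\Lambda\geq1$ and $\alpha,\theta\in(0,1]$. We have $A=\frac12\sigma\sigma^t$ with $\sigma:\overline U\to\R^{d\times n}$, and $H:\Rd\times\overline U\to\R$. Matrices carry the Euclidean norm. We assume that to each $R>0$ correspond constants $0<a_R\leq1\leq M_R$ such that, for $x,y\in\overline U\cap B_R$ and $p,q\in\Rd$,
\begin{gather}
|\sigma(x)|\leq\Lambda,\qquad|\sigma(x)-\sigma(y)|\leq M_R|x-y|^\theta,\label{h.sig}\\
a_R|p|^m-M_R\leq H(p,x)\leq\Lambda(|p|^m+1),\label{h.gr}\\
|H(p,x)-H(p,y)|\leq M_R(|p|^m+1)|x-y|^\theta,\label{h.x}\\
|H(p,x)-H(q,x)|\leq\Lambda(|p|+|q|+1)^{m-1}|p-q|.\label{h.p}
\end{gather}
The hypotheses of~\cite{AT} on $\sigma$ and $H$ imply these with $\theta=1$. Since~\eqref{e.sc} involves the values of $f$ on $\partial U$, we always take $f\in C(\overline U)$, and we assume that $f$ is bounded below.

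We say that $U$ is \emph{$\alpha$-regular at $z\in\partial U$}, with constant $r\in(0,1]$, if there is a unit vector $e_z$ such that
\begin{equation}\label{h.U}
B_{rt^{1/\alpha}}(y+te_z)\subseteq U\qquad\mbox{for all } y\in\overline U\cap B_r(z)\mbox{ and } 0<t\leq r.
\end{equation}
This holds for small $r$ if, near $z$ and after a rotation, $U$ is the region above the graph of a $C^{0,\alpha}$ function. The constant may always be decreased, and~\eqref{h.U} implies regularity with constant $r/2$ at all points of $\partial U\cap B_{r/2}(z)$. Hence a single constant serves for any compact set of regular points.

We call the data \emph{uniform} if $a_R$ and $M_R$ do not depend on $R$, the function $f$ is bounded and uniformly continuous, and $U$ is $\alpha$-regular at every boundary point with the same constant. This is automatic when $U$ is bounded and $\alpha$-regular at every boundary point.

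\subsection{Viscosity solution preliminaries}
We follow the notation of~\cite{CIL} and write
\[
F(X,p,x):=-\tr(A(x)X)+H(p,x).
\]
Upper semicontinuous functions are real-valued, while lower semicontinuous functions may take the value $+\infty$. For $u:U\to\R$ and $z\in\overline U$, we set $u_*(z):=\lim_{r\to0}\inf_{U\cap B_r(z)}u$.

\begin{definition}
A \emph{subsolution in $U$} is a viscosity subsolution $u\in\USC(U)$ of $\delta u+F(D^2u,Du,x)=f$. Given a relatively open set $\mathcal O\subseteq\overline U$, a function $v\in\LSC(\overline U)$ is a \emph{supersolution on $\mathcal O$} if
\[
\delta v(y)+F(D^2\varphi(y),D\varphi(y),y)\geq f(y)
\]
whenever $\varphi\in C^2(\Rd)$ and $v-\varphi$ has a finite local minimum, relative to $\overline U$, at $y\in\mathcal O$. A \emph{solution} of~\eqref{e.sc} is a function in $C(U)\cap\LSC(\overline U)$ which is a subsolution in $U$ and a supersolution on $\overline U$. The definitions for time-dependent equations are analogous.
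\end{definition}

The Crandall-Ishii lemma~\cite[Theorems~3.2 and~8.3]{CIL} is valid on locally compact sets, and so it may be used with jets relative to $\overline U$. Infinite values of $v$ cause no difficulty: near a maximum point one replaces $v$ by $\min\{v,k\}$ with $k$ large.

We also use the interior Lipschitz estimate~\cite[Theorem~3.1]{AT}, which does not require convexity. Suppose that~\eqref{h.sig}--\eqref{h.p} hold with $\theta=1$ in $B_{2r}(z)$ and that $f$ is Lipschitz there. Then a bounded continuous solution $u$ of $\delta u+F=f$ in $B_{2r}(z)$ is Lipschitz in $B_r(z)$. The constant depends only on $d$, $r$, the constants in these hypotheses, $\|f\|_{C^{0,1}}$ and $\delta\sup|u|$. This estimate is not needed in Section~\ref{s.comp}.

\section{Comparison principles}\label{s.comp}

\subsection{Stationary problems}
In the first theorem, $\Gamma$ is the part of the boundary on which the two functions are known to be ordered. No regularity is required of it. The choice $\Gamma=\emptyset$ gives the state constraints problem, and the choice $\Gamma=\partial U$, $\alpha=\theta=1$ in case~\eqref{I} gives~\cite[Theorem~2.1]{AT}.

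\begin{thm}\label{t.main}
Let $\delta>0$, let $\Gamma\subseteq\partial U$ be closed, and let $U$ be $\alpha$-regular at each point of $\partial U\setminus\Gamma$. Assume either that~\eqref{I} holds, or that~\eqref{II} holds and $U$ is bounded. Let $u\in\USC(U\cup\Gamma)$ be a subsolution in $U$ and $v\in\LSC(\overline U)$ a supersolution on $\overline U\setminus\Gamma$, with $u\leq v$ on $\Gamma$. If $U$ is unbounded, assume also that
\begin{equation}\label{e.growth}
\limsup_{x\in U,\ |x|\to\infty}\frac{u(x)}{1+|x|}\leq0\leq\liminf_{x\in\overline U,\ |x|\to\infty}\frac{v(x)}{1+|x|}.
\end{equation}
Then
\begin{equation}\label{e.concl}
u\leq v\quad\mbox{in } U\qquad\mbox{and}\qquad u_*\leq v\quad\mbox{on }\partial U.
\end{equation}
\end{thm}

Condition~\eqref{e.growth} excludes subsolutions which blow up along an unbounded boundary, such as that of a half-space. For uniform data, no growth condition on $u$ is needed.

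\begin{thm}\label{t.unif}
Let $\delta>0$, let the data be uniform, and assume~\eqref{I} or~\eqref{II}. If $u$ is a subsolution in $U$ and $v$ is a supersolution on $\overline U$ which is bounded below, then~\eqref{e.concl} holds.
\end{thm}

We prepare the proofs with three lemmas. The first provides the penalization.

\begin{lem}\label{l.psi}
For all $b,\rho>0$ there is $\psi\in C^\infty(B_\rho)$ such that $\psi\geq0=\psi(0)$, $\psi(z)\to+\infty$ as $|z|\to\rho$, and
\begin{equation}\label{e.psi}
|D^2\psi|\leq b|D\psi|^m+C(d,m)\,b^{-\frac1{m-1}}\rho^{-m'}\quad\mbox{in } B_\rho.
\end{equation}
\end{lem}

\begin{proof}
Let $k:=1/(m-1)$ and $\Psi(z):=(1-|z|^2)^{-k}-1$. Then
\[
|D\Psi|=2k|z|(1-|z|^2)^{-k-1}\qquad\mbox{and}\qquad|D^2\Psi|\leq C(1-|z|^2)^{-k-2}.
\]
Since $m(k+1)\geq k+2$, we have $|D^2\Psi|\leq C_*(|D\Psi|^m+1)$ in $B_1$ with $C_*=C_*(d,m)$. The function $\psi:=\lambda\Psi(\cdot/\rho)$ therefore satisfies
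\[
|D^2\psi|\leq C_*\lambda^{1-m}\rho^{m-2}|D\psi|^m+C_*\lambda\rho^{-2}.
\]
Choose $\lambda$ so that $\lambda^{m-1}=C_*\rho^{m-2}/b$.
\end{proof}

This lemma gives the familiar interior upper bound (compare~\cite[Remark~4.5]{AT}). If $u$ is a subsolution in a neighborhood of $\overline B_\rho(z)\subseteq U\cap B_R$, then
\begin{equation}\label{e.upper}
\delta u(z)\leq M_R+\sup_{B_\rho(z)}f+C(d,m,\Lambda,a_R)\,\rho^{-m'}.
\end{equation}
Indeed, take $b=a_R/\Lambda^2$, write the subsolution inequality at a maximum point $x$ of $u-\psi(\cdot-z)$, and note that $u(z)\leq u(x)$.

The second lemma combines the local translations in~\eqref{h.U} into one map. We compose them, because in a cusp a convex combination of admissible directions need not be controlled by~\eqref{h.U} directly.

\begin{lem}\label{l.G}
Let $U$ be $\alpha$-regular with constant $r$ at every point of $S\subseteq\partial U$. There are $c,\ep_0\in(0,1]$, depending only on $d$, $\alpha$ and $r$, with the following property. For $0<\ep<\ep_0$ and $\rho:=c\ep^{1/\alpha}$, there is a smooth map $G:\Rd\to\Rd$ such that
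\begin{equation}\label{e.G1}
|G(y)-y|+|DG(y)-I_d|+|D^2G(y)|\leq\ep\quad\mbox{for all } y,
\end{equation}
$G(y)=y$ if $\dist(y,S)\geq r$, and
\begin{equation}\label{e.G2}
B_{4\rho}(G(y))\subseteq U
\end{equation}
for every $y\in\overline U$ with $\dist(y,S)\leq r/8$ or $\dist(y,\partial U)\geq5\ep$.
\end{lem}

\begin{proof}
Let $Z$ be a maximal subset of $S$ whose points are at mutual distance at least $r/8$. A ball of radius $3r$ contains at most $J=J(d)$ points of $Z$. We can therefore split $Z$ into classes $Z_1,\dots,Z_J$, possibly empty, in each of which the mutual distances are at least $3r$. Fix $\chi\in C_c^\infty(B_1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{1/2}$, and define
\[
G_j(y):=y+t\sum_{z\in Z_j}\chi\Big(\frac{y-z}r\Big)e_z,\qquad G:=G_J\circ\dots\circ G_1.
\]
At most one term of each sum is nonzero at a given point, and $G(y)=y$ if $\dist(y,S)\geq r$. Take $t:=\ep/C$ with $C=C(d,r)$ large. For small $\ep$, the chain rule gives~\eqref{e.G1}, and we also have $Jt\leq r/8$ and $|DG_j-I_d|\leq\frac12$. The last bound implies that $G_j$ is a diffeomorphism with a $2$-Lipschitz inverse, so
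\begin{equation}\label{e.balls}
G_j(B_\varrho(y))\supseteq B_{\varrho/2}(G_j(y))\quad\mbox{for all } y\in\Rd,\ \varrho>0.
\end{equation}
By~\eqref{h.U}, each $G_j$ maps $U$ into $U$ and $\overline U$ into $\overline U$.

Let $y\in\overline U$ with $\dist(y,S)\leq r/8$. Then $|y-z|\leq r/4$ for some $j$ and some $z\in Z_j$. The image $y'$ of $y$ under the first $j-1$ maps lies in $\overline U\cap B_{r/2}(z)$. Thus $G_j(y')=y'+te_z$ is the center of a ball of radius $rt^{1/\alpha}$ contained in $U$. Applying~\eqref{e.balls} to the remaining maps, we see that $U$ contains the ball of radius $2^{-J}rt^{1/\alpha}$ about $G(y)$. This is~\eqref{e.G2} for a suitable $c$. If instead $\dist(y,\partial U)\geq5\ep$, then~\eqref{e.G2} follows from~\eqref{e.G1} and $\rho\leq\ep$.
\end{proof}

The third lemma is the main estimate. It takes the place of the structure condition~\cite[(3.14)]{CIL}. With $\phi(y):=(1+|y|^2)^{1/2}$, our test function is
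\begin{equation}\label{e.Theta}
\Theta(x,y):=\psi(x-G(y))+\eta\phi(y),\qquad|x-G(y)|<\rho.
\end{equation}
We will multiply the subsolution by $s$ and its differential inequality by $1+\kappa$. These parameters, and an exponent $\nu$, are as follows:
\begin{equation}\label{e.param}
\begin{aligned}
&\mbox{case (I):}&&0<\eta\leq\tfrac14,&&s:=1-\eta,&&\kappa:=0,&&\nu:=m'\big(2\theta-\tfrac1\alpha\big);\\
&\mbox{case (II):}&&0\leq\eta\leq\ep,&&s:=1,&&\kappa:=K\ep^\theta,&&\nu:=m'\big(\tfrac{2m-1}m\theta-\tfrac1\alpha\big).
\end{aligned}
\end{equation}
In each case, the assumption on $\alpha\theta$ says exactly that $\nu>0$.

\begin{lem}\label{l.key}
Assume~\eqref{I} or~\eqref{II}. Fix $c\in(0,1]$ and $R>0$, where $R=\infty$ is allowed for uniform data. In case~\eqref{I}, fix $\eta$ as well. There are positive constants $C_0=C_0(m,\Lambda)$ and $C,K,\ep_1$ such that, for $0<\ep<\ep_1$ and $\rho:=c\ep^{1/\alpha}$, one of the functions $\psi$ of Lemma~\ref{l.psi} has the following property. If $G$ satisfies~\eqref{e.G1}, if $x,y\in\overline U\cap B_R$ satisfy $|x-G(y)|<\rho$, and if $X,Y$ are symmetric matrices with
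\begin{equation}\label{e.mat}
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\leq D^2\Theta(x,y)+\ep I_{2d},
\end{equation}
then
\begin{equation}\label{e.key}
F(Y,-D_y\Theta,y)-(1+\kappa)\,sF\Big(\frac Xs,\frac{D_x\Theta}s,x\Big)\leq C_0\eta+C(\ep^\theta+\ep^\nu).
\end{equation}
In case~\eqref{II}, neither the constants nor $\psi$ depend on $\eta\in[0,\ep]$.
\end{lem}

\begin{proof}
The parameter $b$ of Lemma~\ref{l.psi} is chosen in Step~4. We take $\ep_1$ so small that $\ep,\kappa\leq1$. The constants in Step~1 are then independent of $K$, $b$ and $\eta$. Put $p:=D\psi(x-G(y))$ and $q:=-D\phi(y)$, so that
\[
D_x\Theta=p,\qquad-D_y\Theta=DG(y)^tp+\eta q,\qquad|q|\leq1,\qquad|x-y|\leq2\ep.
\]
Let $\mathcal E$ denote the left side of~\eqref{e.key}.

\emph{Step 1.} We estimate the errors caused by the shift. Let $\sigma_j$ be the columns of $\sigma$, and set
\[
\xi_j:=\sqrt{1+\kappa}\,\sigma_j(x),\qquad\zeta_j:=\sigma_j(y),\qquad\omega_j:=\xi_j-DG(y)\zeta_j.
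\]
By~\eqref{h.sig} and~\eqref{e.G1}, $|\omega_j|\leq C(\kappa+\ep^\theta)$. The value of the quadratic form $D^2\Theta(x,y)$ at $(\xi_j,\zeta_j)$ is
\[
D^2\psi\,\omega_j\cdot\omega_j-p\cdot D^2G(y)[\zeta_j,\zeta_j]+\eta D^2\phi(y)\zeta_j\cdot\zeta_j,
\]
where $D^2\psi$ is evaluated at $x-G(y)$. We apply~\eqref{e.mat} to these vectors, sum over $j$ and use $D^2\phi\leq I_d$. This gives
\[
(1+\kappa)\tr(A(x)X)-\tr(A(y)Y)\leq C(\kappa+\ep^\theta)^2|D^2\psi|+C\ep(1+|p|)+\Lambda^2\eta.
\]
By~\eqref{h.x},~\eqref{h.p} and~\eqref{e.G1},
\[
H(DG(y)^tp+\eta q,y)\leq H(p+\eta q,x)+C\ep^\theta(1+|p|^m).
\]
Adding the two inequalities, we obtain
\begin{equation}\label{e.E1}
\mathcal E\leq C_1(\kappa+\ep^\theta)^2|D^2\psi|+C_1\ep^\theta(1+|p|^m)+\Lambda^2\eta+Q,
\end{equation}
where $Q:=H(p+\eta q,x)-(1+\kappa)sH(p/s,x)$.

\emph{Step 2.} We bound $Q$ in case~\eqref{I}. Let $P:=p/s$ and $0<\beta\leq1$. The identity
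\[
p+\eta q=(s-\beta\eta)P+(1+\beta)\eta\,\frac{\beta P+q}{1+\beta}
\]
is a convex combination. By convexity and~\eqref{h.gr},
\begin{align*}
Q&\leq-\beta\eta H(P,x)+(1+\beta)\eta\,H\Big(\frac{\beta P+q}{1+\beta},x\Big)\\
&\leq-\beta\eta\left(a_R|P|^m-M_R\right)+2^{m+1}\Lambda\eta\left(\beta^m|P|^m+1\right).
\end{align*}
Fix $\beta$ so that $\beta M_R\leq1$ and $2^{m+1}\Lambda\beta^{m-1}\leq a_R/2$, and let $\gamma:=\beta\eta a_R/4$. Since $|P|\geq|p|$,
\[
Q\leq-2\gamma|p|^m+(1+2^{m+1}\Lambda)\eta.
\]
We require that $C_1\ep_1^\theta\leq\gamma$.

\emph{Step 3.} We bound $Q$ in case~\eqref{II}. Here $s=1$ and $\eta\leq\ep\leq\ep^\theta$, so~\eqref{h.p} and~\eqref{h.gr} give
\[
Q\leq C_2\ep^\theta(1+|p|^m)-K\ep^\theta\left(a_R|p|^m-M_R\right)
\]
with $C_2=C_2(m,\Lambda)$. We take $K:=(C_1+C_2+1)/a_R$ and $\gamma:=\ep^\theta$.

\emph{Step 4.} We choose $\psi$. In both cases~\eqref{e.E1} now implies
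\[
\mathcal E\leq C_3\ep^{2\theta}|D^2\psi|-\gamma|D\psi|^m+C\ep^\theta+C_0\eta,\qquad C_0:=\Lambda^2+1+2^{m+1}\Lambda,
\]
with $C_3$ and $C$ independent of $b$. Let $b:=\gamma/(C_3\ep^{2\theta})$. By~\eqref{e.psi},
\[
C_3\ep^{2\theta}|D^2\psi|-\gamma|D\psi|^m\leq C\Big(\frac{\ep^{2\theta}}{\gamma^{1/m}\rho}\Big)^{m'}.
\]
In case~\eqref{I} the number $\gamma$ does not depend on $\ep$, and in case~\eqref{II} it equals $\ep^\theta$. Either way, the right side is at most $C\ep^\nu$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t.main}}]
Suppose that~\eqref{e.concl} fails at a point $x_0$. Then $v(x_0)<\infty$, and $x_0\notin\Gamma$ because $u_*\leq u\leq v$ on $\Gamma$. Choose $\ell>0$ such that $v(x_0)+3\ell$ is less than $u(x_0)$ if $x_0\in U$, and less than $u_*(x_0)$ if $x_0\in\partial U$.

\emph{Step 1.} We fix $\eta$ and localize. In case~\eqref{II}, let $\eta:=0$. In case~\eqref{I}, note that $v+\phi$ is bounded below by~\eqref{e.growth}, and take $\eta\in(0,\frac14]$ so small that
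\begin{equation}\label{e.eta}
\eta\big(|v(x_0)|+3\ell+\phi(x_0)\big)\leq\ell,\qquad\eta\sup_{\overline U}(-v-\phi)<\ell,\qquad\eta\big(C_0+\sup_{\overline U}f^-\big)\leq\delta\ell.
\end{equation}
In both cases $s=1-\eta$ and~\eqref{e.eta} holds. Its first inequality gives
\begin{equation}\label{e.low}
su(x)-v(x_0)-\eta\phi(x_0)\geq2\ell,
\end{equation}
for $x=x_0$ if $x_0\in U$, and for all $x\in U$ near $x_0$ if $x_0\in\partial U$.

For $z\in\overline U$, define $W(z)\in[-\infty,+\infty]$ by
\[
W(z):=\lim_{\varrho\to0}\ \sup\big\{su(x)-v(y)-\eta\phi(y)\,:\,x\in U\cap B_\varrho(z),\ y\in\overline U\cap B_\varrho(z)\big\}.
\]
The set $E:=\{W\geq\ell\}$ is closed and contains $x_0$. It is bounded, by~\eqref{e.growth} in case~\eqref{I} and by assumption in case~\eqref{II}. It does not meet $\Gamma$. Indeed, for $z\in\Gamma$ we have $W(z)=-\infty$ if $v(z)=+\infty$, and otherwise
\[
W(z)\leq su(z)-v(z)-\eta\phi(z)\leq-\eta\big(v(z)+\phi(z)\big)<\ell.
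\]
Choose $r_1>0$ so that the compact set $N:=\{y\in\overline U:\dist(y,E)\leq r_1\}$ does not meet $\Gamma$, and choose $R$ with $N\subseteq B_{R-2}$.

\emph{Step 2.} We double the variables. The set $U$ is $\alpha$-regular with a single constant $r$ on the compact set $S:=N\cap\partial U$. If $x_0\in U$, we take $r\leq\dist(x_0,\partial U)$. For small $\ep$, let $G$ and $\rho$ be given by Lemma~\ref{l.G}, and $\psi$ by Lemma~\ref{l.key}. The set $\{y\in N:\dist(y,S)\geq r/8\}$ is a compact subset of $U$. Therefore~\eqref{e.G2} holds for every $y\in N$ once $\ep$ is small. Consider
\begin{equation}\label{e.Phi}
\Phi(x,y):=su(x)-v(y)-\Theta(x,y)
\end{equation}
for $y\in N$ and $|x-G(y)|<\rho$. By~\eqref{e.G2}, $x$ stays in a compact subset of $U$, on which $u$ is bounded above. Since $\psi$ blows up on $\partial B_\rho$, the function $\Phi$ attains its maximum at some point $(x_\ep,y_\ep)$.

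If $x_0\in U$ then $G(x_0)=x_0$, and in any case $G(x_0)\in U$ and $|G(x_0)-x_0|\leq\ep$. So for small $\ep$,~\eqref{e.low} yields
\begin{equation}\label{e.big}
su(x_\ep)-v(y_\ep)-\eta\phi(y_\ep)\geq\Phi(x_\ep,y_\ep)\geq\Phi(G(x_0),x_0)\geq2\ell.
\end{equation}
As $|x_\ep-y_\ep|\leq2\ep$, every limit point of $y_\ep$ as $\ep\to0$ belongs to $E$. Hence $\dist(y_\ep,E)<r_1$ for small $\ep$. Thus $(x_\ep,y_\ep)$ is a local maximum point of $\Phi$ relative to $U\times\overline U$, with $x_\ep\in U$ and $y_\ep\in\overline U\setminus\Gamma$.

\emph{Step 3.} We use the equation. Apply~\cite[Theorem~3.2]{CIL} with a parameter $\iota>0$ so small that $\iota\,(D^2\Theta(x_\ep,y_\ep))^2\leq\ep I_{2d}$. We obtain $X,Y$ satisfying~\eqref{e.mat} at $(x_\ep,y_\ep)$, and
\[
\delta su(x_\ep)+sF\Big(\frac Xs,\frac{D_x\Theta}s,x_\ep\Big)\leq sf(x_\ep),\qquad\delta v(y_\ep)+F(Y,-D_y\Theta,y_\ep)\geq f(y_\ep).
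\]
Multiply the first inequality by $1+\kappa$, subtract the second, and use~\eqref{e.key}. Since $su(x_\ep)\geq v(y_\ep)\geq-v^-(y_\ep)$, the result is
\begin{equation}\label{e.final}
\delta\big(su(x_\ep)-v(y_\ep)\big)\leq\delta\kappa v^-(y_\ep)+(1+\kappa)sf(x_\ep)-f(y_\ep)+C_0\eta+C(\ep^\theta+\ep^\nu).
\end{equation}
Let $\ep\to0$. Then $\kappa\to0$, while $v^-$ is bounded and $f$ is uniformly continuous on $\overline U\cap\overline B_R$. From~\eqref{e.big},~\eqref{e.final} and~\eqref{e.eta} we get
\[
2\delta\ell\leq\eta\big(C_0+\sup f^-\big)\leq\delta\ell,
\]
which is a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t.unif}}]
Apply Lemma~\ref{l.G} with $S=\partial U$ and any sufficiently small $r$, and Lemma~\ref{l.key} with $R=\infty$. When $5\ep\leq r/8$, the inclusion~\eqref{e.G2} holds for all $y\in\overline U$. We now take $\eta>0$ in both cases of~\eqref{e.param}, and consider~\eqref{e.Phi} for all $y\in\overline U$ and $|x-G(y)|<\rho$. For such $x$,
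\begin{equation}\label{e.room}
\overline B_\rho(x)\subseteq U_\rho:=\{z\in U:\dist(z,\partial U)>\rho\}.
\end{equation}
By~\eqref{e.upper}, $u(x)$ is bounded above by a constant depending on $\rho$. Since $v$ is bounded below and $\eta>0$, the supremum of $\Phi$ is attained if it is positive. In that case~\eqref{e.final} holds at the maximum point, by the same argument as before. Let $\omega_f$ be the modulus of continuity of $f$. Evaluating $\Phi$ at $(G(y),y)$, we conclude that, for every $y\in\overline U$,
\begin{equation}\label{e.quant}
su(G(y))-v(y)\leq\eta\phi(y)+\frac{(C_0+\sup|f|)\,\eta+\omega_f(2\ep)}\delta+C(\ep^\theta+\ep^\nu).
\end{equation}
Here $C$ depends on the data, $\delta$, $r$ and $\sup v^-$, and in case~\eqref{I} on $\eta$. It does not depend on $u$ or $\ep$.

In case~\eqref{I}, send $\ep\to0$ and then $\eta\to0$. In case~\eqref{II}, take the limits in the opposite order. Since $G(y)\in U$ and $G(y)\to y$, we get $u_*\leq v$ on $\overline U$. Since $G$ is the identity on $U_r$, we get $u\leq v$ in $U_r$, and $r$ is arbitrarily small.
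\end{proof}

\begin{remark}
Without uniformity, some growth condition on $u$ is necessary. Let $U=\R$, $\delta=A=1$, $f=0$ and $H(p,x)=2^{-m}(\cosh2x)^{1-m}|p|^m$. Then $0$ is a solution and $\cosh2x$ is a subsolution.
\end{remark}

\subsection{Time-dependent problems}
Lemma~\ref{l.key} also applies to
\begin{equation}\label{e.par}
u_t-\tr\left(A(x)D^2u\right)+H(Du,x)=f(x).
\end{equation}
The factor $1+\kappa$ is now produced by a dilation of time.

\begin{thm}\label{t.par}
Let $U$ be bounded and $\alpha$-regular at every boundary point, and assume~\eqref{I} or~\eqref{II}. Let $u\in\USC(U\times[0,T))$ be a subsolution of~\eqref{e.par} in $U\times(0,T)$, and let $v\in\LSC(\overline U\times[0,T))$ be a supersolution on $\overline U\times(0,T)$. Suppose that, for some $g\in C(\overline U)$, we have $u(\cdot,0)\leq g$ in $U$ and $g\leq v(\cdot,0)$ on $\overline U$. Then $u\leq v$ in $U\times[0,T)$.
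\end{thm}

\begin{proof}
Suppose that $u(x_0,t_0)>v(x_0,t_0)+4\ell$ for some $(x_0,t_0)\in U\times(0,T)$ and $\ell>0$. Fix $T'\in(t_0,T)$ and let $\mu:=\ell(T'-t_0)$. In case~\eqref{II}, take $\eta=0$. In case~\eqref{I}, take $\eta\in(0,\frac14]$ so small that
\begin{equation}\label{e.eta2}
\eta\big(|u(x_0,t_0)|+\phi(x_0)+\max|g|\big)\leq\ell\qquad\mbox{and}\qquad\eta\big(C_0+\max|f|\big)<\frac\mu{(T')^2}.
\end{equation}
Choose $G$ and $\psi$ as in the proof of Theorem~\ref{t.unif}, with $G(x_0)=x_0$. Put $t_\ep:=\kappa t_0/(1+\kappa)$ and
\[
\widetilde u(x,t):=su\big(x,t+\kappa(t-t_0)\big).
\]
For small $\ep$ this function is defined on $U\times[t_\ep,T']$. It satisfies $\widetilde u(\cdot,t_\ep)\leq sg$ and $\widetilde u(\cdot,t_0)=su(\cdot,t_0)$, as well as
\[
\widetilde u_t+(1+\kappa)sF\Big(\frac{D^2\widetilde u}s,\frac{D\widetilde u}s,x\Big)\leq(1+\kappa)sf\quad\mbox{in } U\times(t_\ep,T').
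\]
As before, the function
\[
\Phi(x,y,t):=\widetilde u(x,t)-v(y,t)-\Theta(x,y)-\frac\mu{T'-t}
\]
attains its maximum over $y\in\overline U$, $|x-G(y)|<\rho$ and $t_\ep\leq t<T'$, say at $(\hat x,\hat y,\hat t)$. The maximum is at least $\Phi(x_0,x_0,t_0)\geq2\ell$. Since $t_\ep\to0$, the continuity of $g$, the lower semicontinuity of $v$ and the compactness of $\overline U$ give
\[
\limsup_{\ep\to0}\ \sup\Phi(\cdot,\cdot,t_\ep)\leq\sup_{\overline U}\big(sg-v(\cdot,0)\big)\leq\eta\max|g|\leq\ell.
\]
Hence $\hat t>t_\ep$ for small $\ep$.

We apply~\cite[Theorem~8.3]{CIL}; the one-sided bounds on time derivatives which it requires follow from the two differential inequalities. It provides matrices satisfying~\eqref{e.mat}, and time derivatives for $\widetilde u$ and $v$ whose difference is $\mu(T'-\hat t)^{-2}$. Subtracting the inequalities and using~\eqref{e.key}, we find
\[
\frac\mu{(T')^2}\leq(1+\kappa)sf(\hat x)-f(\hat y)+C_0\eta+C(\ep^\theta+\ep^\nu).
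\]
As $\ep\to0$, this contradicts~\eqref{e.eta2}.
\end{proof}

\section{Well-posedness of the state constraints problem}\label{s.wp}

As in~\cite{AT}, the \emph{maximal subsolution} in $U$ is
\begin{equation}\label{e.max}
u(x):=\sup\{w(x)\,:\,w\mbox{ is a subsolution in } U\},\qquad x\in U.
\end{equation}
Recall that the data are always uniform in a bounded $C^{0,\alpha}$ domain.

\begin{thm}\label{t.wp}
Let $\delta>0$, let the data be uniform, and assume~\eqref{I} or~\eqref{II}. Then~\eqref{e.sc} has exactly one solution which is bounded below. It is given by~\eqref{e.max} in $U$ and by $u_*$ on $\partial U$. If $\theta=1$ and $f\in C^{0,1}_{\mathrm{loc}}(U)$, then it belongs to $C^{0,1}_{\mathrm{loc}}(U)$.
\end{thm}

If $U$ is bounded, every function in $\LSC(\overline U)$ is bounded below, so uniqueness holds without further conditions. In particular, the equation then has at most one solution which tends to $+\infty$ at $\partial U$.

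\begin{thm}\label{t.rate}
Let $\delta>0$, let the data be uniform with $\alpha=\theta=1$, and let $f$ be Lipschitz. Let $u$ be the solution given by Theorem~\ref{t.wp}, and let $u^\rho$ be the maximal subsolution in $U_\rho$. For each $r>0$ there is $C$ such that, for all small $\rho>0$,
\[
0\leq u^\rho-u\leq C\rho\quad\mbox{in } U_r.
\]
\end{thm}

\begin{proof}[{\bf Proof of Theorem~\ref{t.wp}}]
\emph{Step 1.} We recall Perron's argument, which needs no regularity of $\partial U$. The constant $-(\Lambda+\sup f^-)/\delta$ is a subsolution, so the function~\eqref{e.max} is bounded below. It is locally bounded above by~\eqref{e.upper}. Its upper semicontinuous envelope is a subsolution by~\cite[Lemma~4.2]{CIL}, and therefore equals $u$.

To see that $u_*$ is a supersolution on $\overline U$, suppose otherwise. Then there are $y\in\overline U$ and $\varphi\in C^2(\Rd)$ such that $u_*-\varphi$ has a strict local minimum, equal to zero, at $y$, and $\delta\varphi(y)+F(D^2\varphi(y),D\varphi(y),y)<f(y)$. For small $\varrho>0$ and then small $\lambda>0$, the function $\varphi+\lambda$ is a subsolution in $U\cap B_\varrho(y)$ and is less than $u$ in $U\cap(B_\varrho(y)\setminus B_{\varrho/2}(y))$. Replacing $u$ by $\max\{u,\varphi+\lambda\}$ in $U\cap B_\varrho(y)$ produces a subsolution in $U$. By the definition of $u_*(y)$, it exceeds $u$ somewhere, contrary to~\eqref{e.max}.

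\emph{Step 2.} Theorem~\ref{t.unif} gives $u\leq u_*$ in $U$. Thus $u$ is continuous and $u_*$ solves~\eqref{e.sc}. Let $v$ be any solution which is bounded below. Then $v\leq u$ in $U$ by maximality, and so $v\leq u_*$ on $\overline U$ by lower semicontinuity. The opposite inequality is~\eqref{e.concl}. The last assertion follows from the interior Lipschitz estimate.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t.rate}}]
The lower bound holds because $u$ is a subsolution in $U_\rho$. For the upper bound we may decrease $r$. Condition~\eqref{II} holds, and in that case $\nu=1$ and $\rho=c\ep$. By~\eqref{e.room}, the proof of~\eqref{e.quant} uses the subsolution only in $U_\rho$. We may therefore apply~\eqref{e.quant} to any subsolution $w$ in $U_\rho$ and to the supersolution $u$. Letting $\eta\to0$, we obtain $w\leq u+C\ep$ in $U_r$, with $C$ independent of $w$ and $\ep$. Now take the supremum over $w$.
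\end{proof}

\section{Nonuniqueness at the critical exponent}\label{s.ex}

\begin{thm}\label{t.ex}
Let $d\geq2$, $m>1$ and $\alpha,\theta\in(0,1]$ with $\alpha\theta\leq\frac12$. There are a bounded $C^{0,\alpha}$ domain $U$ and $\sigma\in C^{0,\theta}(\overline U;\R^{d\times d})$ such that~\eqref{e.sc}, with $\delta=1$, $H=|p|^m$ and $f=0$, has two nonnegative solutions which are locally Lipschitz in $U$ and differ in $U$.
\end{thm}

The domain is a cusp, and the noise acts across it and vanishes at the tip. In the language of control, the tip can be reached at finite cost and it costs nothing to remain there. At any other height, keeping the process away from the walls has a cost per unit time which does not tend to zero near the tip. The two solutions correspond to forbidding and to allowing the tip.

\begin{proof}
Increasing $\alpha$ or $\theta$ strengthens the statement, so we may assume that $\alpha\theta=\frac12$. Let $\beta:=2\theta=1/\alpha\in[1,2]$. Write $x=(x',h)\in\R^{d-1}\times\R$, and set
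\[
U:=\{(x',h)\,:\,0<h<1,\ |x'|<h^\beta\},\qquad\sigma(x):=\sqrt2\,h^\theta\diag(1,\dots,1,0).
\]
Near the origin $U$ is the region $\{h>|x'|^\alpha\}$, and near every other boundary point it is Lipschitz. The equation is
\begin{equation}\label{e.ex}
u-h^\beta\Delta_{x'}u+|Du|^m=0.
\end{equation}

\emph{Step 1.} We record a compactness statement. Suppose that $A_j\to A$ uniformly on $\overline U$, and that $v_j\geq0$ is a supersolution on $\overline U$ of the equation with diffusion $A_j$. Suppose also that, in each open set compactly contained in $U$, the function $v_j$ is a continuous solution of~\eqref{e.ex} for large $j$. Since $\sigma$ is smooth in $U$, the bound~\eqref{e.upper} and the interior Lipschitz estimate show that a subsequence converges locally uniformly in $U$ to a locally Lipschitz function. Along this subsequence, define
\[
v(y):=\liminf_{j\to\infty,\ \overline U\ni y'\to y}v_j(y'),\qquad y\in\overline U.
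\]
By stability~\cite[Lemma~6.1 and Remark~6.3]{CIL}, $v$ is a supersolution of~\eqref{e.ex} on $\overline U$ and a subsolution in $U$. Hence it solves~\eqref{e.sc}.

\emph{Step 2.} We construct a solution which is bounded away from zero. For $k>0$, let
\[
w(x):=k\Big(\frac12+\frac{|x'|^2}{h^\beta}\Big).
\]
In $U$ we have
\[
w\leq\tfrac32k,\qquad h^\beta\Delta_{x'}w=2(d-1)k,\qquad|D_{x'}w|\leq2k,\qquad|\partial_hw|\leq\beta kh^{\beta-1}\leq2k.
\]
So the left side of~\eqref{e.ex} at $w$ is at most $-\frac12k+(3k)^m$. We fix $k$ so small that this is negative.

For $j\geq2$, the domain $U^j:=U\cap\{h>1/j\}$ is Lipschitz, and $\sigma$ is Lipschitz on its closure. Theorem~\ref{t.wp} gives a solution of the state constraints problem in $U^j$, which is at least $w$ by maximality. Extended by $+\infty$ outside $\overline{U^j}$, it is a supersolution on $\overline U$. Step~1 yields a solution $u_1$ of~\eqref{e.sc} with
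\begin{equation}\label{e.u1}
u_1\geq k/2\quad\mbox{in } U.
\end{equation}

\emph{Step 3.} We construct a barrier which is small near the tip along the axis. By Lemma~\ref{l.psi}, there is a smooth $\psi\geq0$ on the unit ball of $\R^{d-1}$ which vanishes at $0$, blows up at the boundary, and satisfies $|\Delta\psi|\leq\frac12|D\psi|^m+C_4$. Define
\[
V(x):=\frac{Lh}{1-h}+h^\beta\psi(\xi),\qquad\xi:=\frac{x'}{h^\beta}.
\]
Then $D_{x'}V=D\psi(\xi)$ and $h^\beta\Delta_{x'}V=\Delta\psi(\xi)$, while
\[
\partial_hV=\frac L{(1-h)^2}+\beta h^{\beta-1}\big(\psi(\xi)-\xi\cdot D\psi(\xi)\big)\geq L-2|D\psi(\xi)|.
\]
It follows that $|DV|\geq\max\{|D\psi(\xi)|,L/3\}$. Choosing $L$ with $(L/3)^m\geq2C_4$, we get
\begin{equation}\label{e.V}
V\geq0\qquad\mbox{and}\qquad|DV|^m\geq h^\beta|\Delta_{x'}V|\quad\mbox{in } U.
\end{equation}
Moreover, $V$ tends to $+\infty$ at each point of $\partial U\setminus\{0\}$. Setting $V:=+\infty$ there and $V(0):=0$, we have $V\in\LSC(\overline U)$.

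\emph{Step 4.} We construct a solution below $V$. Take a smooth $\chi:[0,\infty)\to[0,1]$ which vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The matrix $\chi(jh)\sigma$ is Lipschitz on $\overline U$, and the corresponding diffusions $A_j:=\chi(jh)^2A$ converge uniformly to $A$. By~\eqref{e.V}, $V$ is a supersolution on $\overline U\setminus\{0\}$ of the equation with diffusion $A_j$.

Let $v_j$ be the maximal subsolution of that equation in $U$. It is nonnegative, because $0$ is a subsolution. By Step~1 of the proof of Theorem~\ref{t.wp}, $v_j$ is a subsolution and $(v_j)_*$ is a supersolution on $\overline U$. In $U\cap\{h<1/j\}$ we have $v_j+|Dv_j|^m\leq0$, and the argument for~\eqref{e.upper} shows that $v_j\leq0$ there. Thus $v_j$ vanishes near the origin, and we set $v_j(0):=0$.

We may now apply Theorem~\ref{t.main} to the equation with diffusion $A_j$, with $\Gamma=\{0\}$ and with both exponents equal to $1$. It gives $v_j\leq(v_j)_*$ and $v_j\leq V$ in $U$. In particular, $v_j$ is a continuous solution in $U$. Step~1, applied to $(v_j)_*$, yields a solution $u_2$ of~\eqref{e.sc} with $0\leq u_2\leq V$ in $U$. Hence
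\[
u_2(0,h)\leq\frac{Lh}{1-h}\quad\mbox{for } 0<h<1.
\]
By~\eqref{e.u1}, $u_2(0,h)<u_1(0,h)$ for small $h>0$.
\end{proof}

\begin{remark}
For $d=2$ and $\theta=1$, the example is
\[
u-x_2^2\,u_{x_1x_1}+|Du|^m=0\qquad\mbox{in }\{|x_1|<x_2^2,\ 0<x_2<1\}.
\]
After $\sigma$ is truncated outside the domain, all the hypotheses of~\cite[Theorem~4.2]{AT} are satisfied. So the solution constructed there is not the only one in general, and some regularity of the boundary is necessary for uniqueness.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} S. N. Armstrong and H. V. Tran, \emph{Viscosity solutions of general viscous Hamilton-Jacobi equations}, Math. Ann. 361 (2015), 647--687; arXiv:1310.4566.

\bibitem{Ba} G. Barles, \emph{A weak Bernstein method for fully nonlinear elliptic equations}, Differential Integral Equations 4 (1991), 241--262.

\bibitem{BD} G. Barles and F. Da Lio, \emph{On the generalized Dirichlet problem for viscous Hamilton-Jacobi equations}, J. Math. Pures Appl. 83 (2004), 53--75.

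\bibitem{BR} G. Barles and E. Rouy, \emph{A strong comparison result for the Bellman equation arising in stochastic exit time control problems and its applications}, Comm. Partial Differential Equations 23 (1998), 1995--2033.

\bibitem{BGI} I. Birindelli, G. Galise and H. Ishii, \emph{Balance between degenerate elliptic operators and coercive Hamiltonians}, arXiv:2608.02198.

\bibitem{CLP} I. Capuzzo Dolcetta, F. Leoni and A. Porretta, \emph{H\"older estimates for degenerate elliptic equations with coercive Hamiltonians}, Trans. Amer. Math. Soc. 362 (2010), 4511--4536.

\bibitem{CL} I. Capuzzo Dolcetta and P.-L. Lions, \emph{Hamilton-Jacobi equations with state constraints}, Trans. Amer. Math. Soc. 318 (1990), 643--683.

\bibitem{CLLT} A. Ciomaga, T. M. L\^e, O. Ley and E. Topp, \emph{Comparison principle for general nonlocal Hamilton-Jacobi equations with superlinear gradient}, arXiv:2409.11124.

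\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{D} A. Davini, \emph{Existence and uniqueness of solutions to parabolic equations with superlinear Hamiltonians}, arXiv:1608.04043.

\bibitem{DNT} P. Dutta, K. T. Nguyen and S. N. T. Tu, \emph{On the rate of convergence in superquadratic Hamilton-Jacobi equations with state constraints}, arXiv:2508.01528.

\bibitem{IL} H. Ishii and P. Loreti, \emph{A class of stochastic optimal control problems with state constraint}, Indiana Univ. Math. J. 51 (2002), 1167--1196.

\bibitem{IMT} H. Ishii, H. Mitake and H. V. Tran, \emph{The vanishing discount problem and viscosity Mather measures. Part 2: boundary value problems}, J. Math. Pures Appl. 108 (2017), 261--305.

\bibitem{K} M. A. Katsoulakis, \emph{Viscosity solutions of second order fully nonlinear elliptic equations with state constraints}, Indiana Univ. Math. J. 43 (1994), 493--519.

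\bibitem{KTT} Y. Kim, H. V. Tran and S. N. T. Tu, \emph{State-constraint static Hamilton-Jacobi equations in nested domains}, arXiv:1906.11222.

\bibitem{KL} S. Koike and O. Ley, \emph{Comparison principle for unbounded viscosity solutions of degenerate elliptic PDEs with gradient superlinear terms}, arXiv:1010.0105.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints. I. The model problem}, Math. Ann. 283 (1989), 583--630.

\bibitem{MV} M. Marcus and L. V\'eron, \emph{Uniqueness and asymptotic behavior of solutions with boundary blow-up for a class of nonlinear elliptic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997), 237--274.

\bibitem{S} H. M. Soner, \emph{Optimal control with state-space constraint. I}, SIAM J. Control Optim. 24 (1986), 552--561.

\bibitem{T} T. Tabet Tchamba, \emph{Large time behavior of solutions of viscous Hamilton-Jacobi equations with superquadratic Hamiltonian}, arXiv:0903.4679.

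\end{thebibliography}

\end{document}
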